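\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.2in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Damping and depletion of Alfv\'en waves]{Optimal Linear Damping and Depletion of Alfv\'en Waves for Non-monotonic Sheared Magnetic Fields}
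\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine pointwise decay rates for the two dimensional ideal MHD equations linearized at a sub-Alfv\'enic sheared equilibrium on the torus. The Alfv\'en speeds may have critical points of any finite order, and the magnetic field may reverse. If $n$ is the largest order, the vertical components converge at the rate $t^{-2/n}$, to zero or to a chain of magnetic islands, and the horizontal components scatter to profiles which vanish linearly at the critical points. Both statements are optimal. This settles the question of rates left open by Liu, Masmoudi, Zhai and Zhao \cite{LMZZ22}. The proof adapts a cancellation of logarithms found by Beekie, Chen and Jia \cite{BCJ26} for the Rayleigh equation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The velocity $\mathbf u$, magnetic field $\mathbf b$ and total pressure $P$ of an ideal incompressible plasma obey
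\begin{equation}\label{MHD}
\begin{split}
&\p_t\mathbf u+\mathbf u\cdot\nabla\mathbf u-\mathbf b\cdot\nabla\mathbf b+\nabla P=0,\\
&\p_t\mathbf b+\mathbf u\cdot\nabla\mathbf b-\mathbf b\cdot\nabla\mathbf u=0,\qquad \operatorname{div}\mathbf u=\operatorname{div}\mathbf b=0.
\end{split}
\end{equation}
Every pair $\mathbf u=(u(y),0)$, $\mathbf b=(b(y),0)$ is an equilibrium. Small disturbances travel along the field lines as Alfv\'en waves, with speeds $u(y)\pm b(y)$. Neighboring lines fall out of phase, and the motion across the field is damped although there is no dissipation. This phase mixing is a classical mechanism of plasma physics \cite{TG73} and underlies Alfv\'en wave heating \cite{CH74}.

The mechanism degenerates at two kinds of points. At a critical point of $u\pm b$ the dephasing is slow. Liu, Masmoudi, Zhai and Zhao \cite{LMZZ22} showed that damping survives when $|u|<|b|$, and discovered that the horizontal components are depleted at such points. Their theorems contain no rates, and they left the rates as a problem for later work. At a zero of $b$ the two families of waves resonate, and magnetic islands form \cite{HTY05,ZZZ21}. The periodic current sheet $b=\sin y$ has points of both kinds.

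We obtain the optimal rates for a class of equilibria which allows both degeneracies, with critical points of arbitrary finite order. No symmetry or spectral hypothesis is needed.

\subsection{Main equations}
Let $\T=\R/2\pi\mathbb Z$, and let $v,h,p$ be the perturbations of $\mathbf u,\mathbf b,P$ on $\T^2$. Put
\[
Z_\pm:=u\pm b,\qquad z_\pm=(z_\pm^x,z_\pm^y):=v\mp h .
\]
The signs are chosen so that $z_\pm$ travels with speed $Z_\pm$. The linearization of \eqref{MHD} is
\begin{equation}\label{lin}
\p_tz_\pm+Z_\pm\p_xz_\pm+Z_\mp'z_\mp^y\,e_1+\nabla p=0,\qquad \operatorname{div}z_\pm=0 .
\end{equation}

\subsection{Main results}
The following hypothesis is in force throughout.

\begin{assumption}\label{As}
The functions $u,b\in C^\infty(\T)$ are real and have these properties.
\begin{itemize}
\item $|u|<|b|$ outside $\cN:=\{b=0\}$, and $|u'|<|b'|$ on $\cN$. The set $\cN$ may be empty.
\item Each $y_*\in S_\pm:=\{Z_\pm'=0\}$ has finite order. The order is the least $m\ge2$ with $Z_\pm^{(m)}(y_*)\neq0$.
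\end{itemize}
We write $n\geq2$ for the largest order which occurs in $S_+$ or $S_-$.
\end{assumption}

The first condition is Stern's stability condition \cite{S63}, with simple field reversals allowed. It implies that $u/b$ is smooth, $\sup|u/b|<1$ and $|Z_\pm|\approx|b|$. The second condition holds whenever $Z_\pm$ are analytic and non-constant. Generically $n=2$.

\begin{theorem}\label{thm1}
Let $z_\pm$ be a real solution of \eqref{lin} whose initial data have zero average in $x$, and let $M:=\sum_\pm\|z_\pm(0)\|_{H^5(\T^2)}<\infty$. There are time independent fields $z_{\pm,\infty}$, described in Theorem \ref{thm2} and equal to zero if $\cN=\emptyset$, such that the following holds for $t\ge0$.

(i) Vertical damping:
\begin{equation}
\|z_\pm^y(t)-z^y_{\pm,\infty}\|_{L^\infty(\T^2)}\lesssim\langle t\rangle^{-2/n}M .
\end{equation}

(ii) Horizontal scattering and depletion: for $y\notin\cN$,
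\[
z_\pm^x(t,x,y)=z^x_{\pm,\infty}(x,y)+\mathcal F_\pm(x-tZ_\pm(y),y)+\mathcal R_\pm(t,x,y),
\]
where
\begin{equation}
|\mathcal F_\pm(x,y)|\lesssim\dist(y,S_\pm)\,M,\qquad|\mathcal R_\pm(t,x,y)|\lesssim|b(y)|^{-1}\langle t\rangle^{-1/n}M .
\end{equation}
\end{theorem}

Since the solution is real, it is enough to study the modes $e^{ikx}$ with $k\ge1$. We write the $k$-th Fourier coefficient of $z_\pm$ as $(-\p_y\psi_\pm,ik\psi_\pm)$ and keep the letter $p$ for that of the pressure. The magnetic potential is $\phi:=(\psi_--\psi_+)/2$.

\begin{theorem}\label{thm2}
Let $k\ge1$, $\theta\in(0,1/4]$ and $M_k:=\sum_\pm\|\psi_\pm(0)\|_{H^4_k}<\infty$. There is a unique $\phi_\infty\in C(\T)$ with
\begin{equation}\label{island}
\Big((b^2-u^2)\Big(\frac{\phi_\infty}b\Big)'\Big)'=k^2(b^2-u^2)\frac{\phi_\infty}b\ \text{ on }\T\setminus\cN,\qquad\phi_\infty=\phi(0)\ \text{ on }\cN .
\end{equation}
Set $\psi_{\pm,\infty}:=Z_\mp\phi_\infty/b$. There are $F_\pm\in C(\T\setminus\cN)$ such that for $t\geq0$
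\begin{subequations}
\begin{align}
|\psi_\pm(t,y)-\psi_{\pm,\infty}(y)|&\lesssim\langle kt\rangle^{-2/n}k^\theta M_k,\label{damp}\\
|\p_tp(t,y)|&\lesssim\langle kt\rangle^{-1-1/n}k^{2+\theta}M_k,\label{pres}\\
|\p_y(\psi_\pm-\psi_{\pm,\infty})(t,y)-e^{-iktZ_\pm(y)}F_\pm(y)|&\lesssim|b(y)|^{-1}\langle kt\rangle^{-1/n}k^{1+\theta}M_k,\label{scat}\\
|F_\pm(y)|&\lesssim\dist(y,S_\pm)M_k.\label{depl}
\end{align}
\end{subequations}
Here $y\in\T$ in the first two bounds and $y\in\T\setminus\cN$ in the last two. The constants depend only on $u,b,\theta$.
\end{theorem}

The rates are attained at every equilibrium of the class. We state this for $S_+$; the case of $S_-$ follows by replacing $b$ with $-b$.

\begin{theorem}\label{thm3}
Fix $k\ge1$ and let $y_*\in S_+$ have order $n$.

(i) If $M_k<\infty$ and $(\p_y^2-k^2)\psi_+-\p_y(Z_-'\phi/b)$ is not zero at $(t,y)=(0,y_*)$, then
\begin{subequations}
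\begin{align}
&\liminf_{t\to\infty}\,t^{2/n}\|\psi_+(t)-\psi_{+,\infty}\|_{L^\infty}>0,\label{low1}\\
&\liminf_{t\to\infty}\,t^{1/n}\sup_{|y-y_*|\le t^{-1/n}}|\p_y(\psi_+-\psi_{+,\infty})(t,y)|>0,\label{low2}\\
&\limsup_{y\to y_*}\,|y-y_*|^{-1}|F_+(y)|>0.\label{low3}
\end{align}
\end{subequations}

(ii) If $n=2$ and $\cN=\emptyset$, there are data with $M_k<\infty$ for which
\[
\limsup_{t\to\infty}t^{1/2}|\p_y\psi_+(t,y_*)|>0.
\]
\end{theorem}

\begin{remark}
Suppose $|u|<|b|$ everywhere and the critical points are non-degenerate. Then $v^y,h^y$ decay like $t^{-1}$, and $|z^x_\pm|\lesssim\dist(y,S_\pm)+\langle t\rangle^{-1/2}$. None of the three exponents can be improved. For $b=\sin y$ and $u=\alpha\sin y$ with $|\alpha|<1$, the islands \eqref{island} are approached at the rate $t^{-1}$.

We do not claim that the Sobolev index or the powers of $k$ are optimal. For $n\ge3$, the exponent $1/n$ is shown to be sharp only in the sense of \eqref{low2}.
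\end{remark}

\subsection{Main Ideas and Outline}
In Section \ref{sec:rep} a Laplace transform leads to the equation
\begin{equation}\label{sturm}
L_c\Phi:=-(B\Phi')'+k^2B\Phi=f,\qquad B(y,c):=(Z_+-c)(c-Z_-)=b^2-(u-c)^2 .
\end{equation}
Let $\Phi^\iota$, $\iota\in\{+,-\}$, be the boundary values at $c+i\iota0$. We call $Q=B\Phi'$ the \emph{flux}. Up to explicit terms it is the transform of $\p_t p$. The zeros of $B(\cdot,c)$ are the \emph{critical layers}.

The guiding idea is due to Beekie, Chen and Jia \cite{BCJ26}. Near a critical point of a shear flow, each branch of the Rayleigh resolvent is larger than scaling predicts, by a logarithm. They isolate this logarithm in the explicit solution of an inner problem. They then observe that the evolution only sees the difference of the two branches and their values at the critical layers, and that neither contains the logarithm.

Equation \eqref{sturm} degenerates in its principal part, so the parametrix of \cite{BCJ26} is not available. The idea nevertheless applies. Near a non-degenerate critical point, and also near a zero of $b$, the inner problem has the exact solution
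\[
-\big(B\,(\log B)'\big)'=-B'' ,
\]
and $B''\neq0$ there. Hence $\Phi^\iota$ contains a multiple of $\log B$, which by itself would suggest the rate $t^{-1}\log t$. But the two boundary values of $\log B$ differ by at most $2\pi$. Moreover the flux of $\log B$ is $B'$, which vanishes linearly, and the scattering profile is the flux at the critical layer:
\[
Z_\pm(y)F_\pm(y)=Q^+(y,Z_\pm(y)).
\]
These two facts, proved in Sections \ref{sec:deg} and \ref{sec:main}, give the endpoint rates.

To exploit them we need a limiting absorption principle which is uniform in $k$ and in the distance to the critical values. We prove it in Section \ref{sec:lap}, in a space of $L^1$ type, using the kernel bounds of Section \ref{sec:ker}. Kato's inequality \cite{K72} controls the solution between critical layers by the fluxes at the layers. These fluxes are controlled by the classical identity for resonant absorption \cite{CH74}, whose terms all have the same sign under Assumption \ref{As}. In Section \ref{sec:reg} we commute the equation with a vector field tangent to $\{B=0\}$. The commutators are small in $L^1$, so no singular expansions are required.

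\subsection{Related results and comparison with existing literature}
Ren and Zhao \cite{RZ17} proved damping of Alfv\'en waves for a monotone non-vanishing field without flow. Zhai, Zhang and Zhao \cite{ZZZ21} proved the formation of an island for monotone profiles in a channel, confirming a prediction of Hirota, Tatsuno and Yoshida \cite{HTY05}. Our limit \eqref{island} is the periodic counterpart of theirs. Destruction of the island is studied in \cite{RWZ21}, and Li \cite{L26} recently obtained damping and scattering for monotone shear flows.

The work closest to ours is \cite{LMZZ22}. It treats $|u|<|b|$ with non-degenerate critical points, by a limiting absorption principle for \eqref{sturm}, and proves qualitative vertical damping and horizontal depletion. We ask for smoother profiles and data. In return we obtain optimal pointwise rates and scattering, and we allow degenerate critical points and field reversals. We know of no earlier rate for \eqref{lin} when $Z_\pm$ have critical points. Domains with walls are not considered here.

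For the Euler equations, depletion was predicted by Bouchet and Morita \cite{BM10} and proved by Wei, Zhang and Zhao \cite{WZZ19}. Rates without symmetry are due to Ionescu, Iyer and Jia \cite{IIJ24}, and the optimal ones to \cite{BCJ26}. Bian and Grenier \cite{BG24} describe the Rayleigh equation near critical points of higher order. Our weight $\varrho$, the use of a good derivative, and the splitting of the oscillatory integrals are modeled on \cite{IIJ24,BCJ26}. No theorem from these papers is used in the proofs.

\subsection{Notation}
\begin{itemize}
\item \textit{General}: a prime denotes $\p_y$, $\|f\|_{H^m_k}^2:=\sum_{\alpha\le m}k^{2(m-\alpha)}\|\p_y^\alpha f\|_{L^2}^2$, and $[g]:=g^+-g^-$ is the difference of the two branches. From now on time is measured by $\tau:=kt$, and $D_\pm:=\p_\tau+iZ_\pm$.

\item \textit{Localization}: we fix $c_*\in\R$ and consider real $c$ with $0<\mu:=|c-c_*|\le\mu_0$. Let $y_j$ be the finitely many zeros of $B(\cdot,c_*)$, and $m_j\le n$ their multiplicities. If $c_*=0$, these are the points of $\cN$ and $m_j=2$. Put $I_j:=[y_j-r_0,y_j+r_0]$. We call $y_j$ and $I_j$ \emph{degenerate} if $m_j\ge2$. The number $r_0$ is small, so that the $y_j$ are more than $6r_0$ apart. Then $\mu_0$ is chosen small, with $\mu_0<|c_*|/2$ if $c_*\neq0$. Constants may depend on $c_*$ and $r_0$, but never on $k$ or $c$ unless this is stated.

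\item \textit{Scales}: $\delta_j:=\mu^{1/m_j}$ and $\sigma:=\mu^{1/n}$ if $c_*\ne0$, while $\delta_j=\sigma:=\mu$ if $c_*=0$. Thus $\mu\le\delta_j\le\sigma\le\mu^{1/n}$.

\item \textit{Weights}:
\[
\varrho:=\prod_{m_j\ge2}\Big(\delta_j^2+\sin^2\frac{y-y_j}2\Big)^{1/2},\qquad w:=\big(B^2+\varrho^2(B')^2\big)^{1/2},\qquad\ell:=1+\log\frac w{|B|},
\]
and $\|f\|_*:=\int_\T|f|\,\ell\,dy$.

\item \textit{Symbols}: $g=\cO(\Lambda)$ means that $|(\varrho\p_y)^\alpha(\mu\p_c)^{\alpha'}g|\lesssim_{\alpha,\alpha'}\Lambda$ for all $\alpha,\alpha'\ge0$.
\end{itemize}

\section{Spectral property and representation formula}\label{sec:rep}

\subsection{The displacement}
The two components of \eqref{lin} read
\begin{equation}\label{modes}
k^2D_\pm\psi_\pm=ip',\qquad D_\pm\psi_\pm'=i(p+Z_\mp'\psi_\mp).
\end{equation}
They imply $(\p_y^2-k^2)p=k^2(Z_+'\psi_++Z_-'\psi_-)$. Hence $(\psi_+,\psi_-)$ solves a linear equation whose generator is bounded on $H^4_k\times H^4_k$ and on $C(\T)^2$, uniformly in $k$. Also
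\begin{equation}\label{pinf}
\|p\|_{L^\infty}\lesssim\sum_\pm\|\psi_\pm\|_{L^\infty}.
\end{equation}
Following Frieman and Rotenberg \cite{FR60}, we use the vertical displacement $\eta:=\phi/b$. It may be singular on $\cN$. Its time derivative is not, since $D_+\psi_+=D_-\psi_-$ gives
\[
\zeta:=\p_\tau\eta=\frac i2\Big[\Big(1+\frac ub\Big)\psi_++\Big(1-\frac ub\Big)\psi_-\Big].
\]
On $\T\setminus\cN$, \eqref{modes} becomes
\begin{equation}\label{eta}
i\psi_\pm=D_\mp\eta,\qquad D_+D_-\eta'=-p,\qquad k^2D_+D_-\eta=-p',
\end{equation}
where $D_+D_-=\p_\tau^2+2iu\p_\tau+b^2-u^2$. Differentiating in $\tau$ we obtain, on all of $\T$,
\begin{equation}\label{zeta}
i\p_\tau\psi_\pm=D_\mp\zeta,\qquad D_+D_-\zeta'=-\p_\tau p,\qquad k^2D_+D_-\zeta=-\p_\tau p'.
\end{equation}
So $(D_+D_-\zeta')'=k^2D_+D_-\zeta$. Testing with $\p_\tau\bar\zeta$ shows that
\[
\int_\T|\p_\tau\zeta'|^2+k^2|\p_\tau\zeta|^2+(b^2-u^2)\big(|\zeta'|^2+k^2|\zeta|^2\big)\,dy
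\]
is conserved. Therefore $\zeta$, $\psi_\pm$ and $\p_\tau p$ grow at most polynomially in $H^1$ as $|\tau|\to\infty$.

\subsection{The spectral density function}
For $\iota\im c>0$ put $\tilde g(c):=\int_0^{\iota\infty}e^{ic\tau}g(\tau)\,d\tau$. Let $\zeta_0:=\zeta(0)$, $\zeta_1:=\p_\tau\zeta(0)$, $\Phi:=\tilde\zeta$ and $Q:=B\Phi'$. By \eqref{zeta}, $\Phi$ solves \eqref{sturm} with
\begin{equation}\label{f}
f=-\big(\zeta_1'+i(2u-c)\zeta_0'\big)'+k^2\big(\zeta_1+i(2u-c)\zeta_0\big),
\end{equation}
and
\begin{equation}\label{Qp}
Q=\zeta_1'+i(2u-c)\zeta_0'-\widetilde{\p_\tau p}.
\end{equation}
The function $f$ is affine in $c$, and for bounded $c$
\begin{equation}\label{fbd}
\|f\|_{H^2_k}+\|\p_cf\|_{H^2_k}\lesssim M_k .
\end{equation}
For non-real $c$ we have $\im(B/c)=-(1+(b^2-u^2)|c|^{-2})\im c$. So \eqref{sturm} has a unique solution for every $f\in L^2$, by the Lax--Milgram lemma.

Now let $c$ be real with $0<\mu\le\mu_0$. The critical layers $y_c$ are simple zeros of $B$, see Lemma \ref{geo}. At each of them $c=u\pm b$ and $|u|<|b|$, so $\p_cB=2(u-c)=-2|b|\sgn c$. With $\varsigma:=\iota\sgn c$, the limit of $1/B$ at $c+i\iota0$ is therefore
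\begin{equation}\label{plem}
\frac1{B^\iota}={\rm P.V.}\frac1B+i\pi\varsigma\sum_{y_c}\frac{\delta(y-y_c)}{|B'(y_c)|}.
\end{equation}
All the point masses have the same sign. We also put $\log B^\iota:=\log|B|-i\pi\varsigma\mathbf 1_{B<0}$, so that $(\log B^\iota)'=B'/B^\iota$.

\begin{definition}
Let $f\in L^2(\T)$. An $\iota$-solution with source $f$ is a pair $(\Phi,Q)\in L^2(\T)\times H^1(\T)$ which satisfies, in the sense of distributions,
\begin{equation}\label{sys}
\Phi'=Q/B^\iota,\qquad Q'=k^2B\Phi-f .
\end{equation}
\end{definition}

The product $Q/B^\iota$ is defined because $Q\in C^{1/2}$. Near a layer, $\Phi$ is the sum of $\frac{Q(y_c)}{B'(y_c)}\log B^\iota$ and a continuous function.

The value $c=c_*$ is handled by causality.

\begin{lemma}\label{caus}
Let $g$ be continuous on $\R$ with polynomial growth. Suppose that near $c_*$, but away from $c_*$ itself, the distribution $\tilde g(\cdot+i\iota0)$ agrees with an integrable function $G$. Then the two agree in a full neighborhood of $c_*$. If $G\in W^{1,1}$ on each side of $c_*$, then $G$ has no jump at $c_*$.
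\end{lemma}

\begin{proof}
Take $\iota=+$, and let $\chi$ be a smooth cutoff equal to $1$ near $c_*$. The inverse Fourier transform of $\chi\tilde g(\cdot+i0)$ is the convolution of $\mathbf 1_{\tau>0}g$ with a Schwartz function. It decays rapidly as $\tau\to-\infty$. A distribution supported at $c_*$ contributes a polynomial times $e^{-ic_*\tau}$, while $\chi G$ contributes $o(1)$. So the polynomial is zero. Under the second hypothesis, $\chi G$ contributes $e^{-ic_*\tau}(G(c_*+)-G(c_*-))/(2\pi i\tau)+o(1/|\tau|)$. So the jump is zero. The case $\iota=-$ is symmetric.
\end{proof}

\begin{proposition}\label{rep}
Let $(\Phi^\iota,Q^\iota)$ be the $\iota$-solution with source \eqref{f}. For almost every $y$, the functions $[\Phi](y,\cdot)$ and $[Q](y,\cdot)$ are integrable and compactly supported, and
\begin{equation}\label{repf}
\p_\tau\psi_\pm=\frac1{2\pi}\int_\R e^{-ic\tau}(Z_\mp-c)[\Phi]\,dc,\qquad\p_\tau p=-\frac1{2\pi}\int_\R e^{-ic\tau}[Q]\,dc .
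\end{equation}
\end{proposition}

\begin{proof}
We use Propositions \ref{LAP} and \ref{limit}, whose proofs do not depend on this one. The Fourier transform of $\zeta(\cdot,y)$ is $\Phi(y,\cdot+i0)-\Phi(y,\cdot-i0)$. It vanishes off the ranges of $Z_\pm$, where $L_c$ is invertible. Cover these ranges by finitely many intervals $|c-c_*|<\mu_0/2$. For $c\ne c_*$ the boundary values are $\Phi^\iota$ and $Q^\iota$, by Proposition \ref{limit}. If $y$ is none of the $y_j$, they are bounded near $c_*$, by Proposition \ref{LAP}. Now apply Lemma \ref{caus} to $\zeta(\cdot,y)$ and $\p_\tau p(\cdot,y)$, and use \eqref{zeta} and \eqref{Qp}.
\end{proof}

\section{Bounds on the coefficient and the inner kernel}\label{sec:ker}

\begin{lemma}\label{geo}
If $r_0$ and $\mu_0$ are small, the following holds.

(i) On a degenerate $I_j$ we have $\varrho\approx|y-y_j|+\delta_j$ and $w\approx\varrho^{m_j}$. Elsewhere $\varrho\approx w\approx1$. Also $\varrho=\cO(\varrho)$ and $B=\cO(w)$.

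(ii) Every critical layer lies within $O(\delta_j)$ of some $y_j$. A non-degenerate $I_j$ contains one layer, and $|B'|\approx1$ on it. A degenerate $I_j$ contains at most two, at distance $\approx\delta_j$ from $y_j$ and from each other.

(iii) $|B|\approx w\min(1,d/\varrho)$, where $d$ is the distance to the set of layers.
\end{lemma}

\begin{proof}
Only degenerate intervals need an argument. Write $s=y-y_j$ and $m=m_j$. If $c_*\ne0$, exactly one factor of $B$ vanishes at $(y_j,c_*)$, and the leading part of $B$ is $B_0=\alpha_1s^m+\alpha_2(c-c_*)$ with $\alpha_1\alpha_2\ne0$. If $c_*=0$, it is $B_0=(\alpha_+s-c)(c-\alpha_-s)$, where $\alpha_\pm=Z_\pm'(y_j)$ have opposite signs. In both cases Taylor's formula gives $B=\cO(\varrho^m)$ and $B-B_0=\cO(\varrho^{m+1})$.

Moreover $B_0=\delta_j^m\Pi(s/\delta_j)$, where the polynomial $\Pi$ has degree $m$ and depends only on $\sgn(c-c_*)$. It has at most two real zeros, and they are simple and non-zero. So the assertions hold for $B_0$. They persist for $B$ because $\varrho$ is small on $I_j$.
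\end{proof}

Fix $C_0$ such that the layers in a degenerate $I_j$ satisfy $2\delta_j/C_0\le|y-y_j|\le C_0\delta_j/2$. We call $J_j:=\{|y-y_j|\le C_0\delta_j\}$ the \emph{core} of $I_j$. On $I_j\setminus J_j$ we have $|B|\approx w$ and $\ell\approx1$. For $1\le q<\infty$,
\begin{equation}\label{ell}
|B|\ell\le w,\qquad\|\ell\|_{L^q(\T)}\lesssim_q1,\qquad\int_{J_j}\ell^q\,dy\lesssim_q\delta_j .
\end{equation}
In particular $\|f\|_*\lesssim\|f\|_{L^2}$.

On a degenerate $I_j$ the inner problem $\Phi'=Q/B^\iota$ is solved with the kernel
\[
K(y):=\int_y^{y_j\pm r_0}\frac{dz}{B^\iota(z)}\quad\text{for }\pm(y-y_j)>0 .
\]
Its jump at $y_j$ is $A_j:=\int_{I_j}dz/B^\iota$.

\begin{lemma}\label{ker}
On a degenerate $I_j$ we have $|K|\lesssim\ell\varrho^{1-m_j}$ and $|A_j|\approx\delta_j^{1-m_j}$. If $Q\in H^1(I_j)$ and $\Phi'=Q/B^\iota$, then
\begin{gather}
(\Phi+KQ)'=KQ'\quad\text{on }I_j\setminus\{y_j\},\label{in1}\\
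A_jQ(y_j)=\Phi(y_j+r_0)-\Phi(y_j-r_0)-\int_{I_j}KQ'\,dy.\label{in2}
\end{gather}
\end{lemma}

\begin{proof}
Within a small multiple of $\delta_j$ from a layer we have $|B'|\approx\delta_j^{m_j-1}$ and $|B''|\lesssim\delta_j^{m_j-2}$. There
\[
1/B^\iota=B'(y_c)^{-1}(y-y_c\pm i0)^{-1}+O(\delta_j^{-m_j}).
\]
Elsewhere $|B|\approx\varrho^{m_j}$. Integration gives the upper bounds. If $I_j$ contains a layer, \eqref{plem} gives $|\im A_j|\gtrsim\delta_j^{1-m_j}$. If it does not, $B$ has one sign and $|A_j|\approx\int_{I_j}\varrho^{-m_j}\approx\delta_j^{1-m_j}$. Finally $K'=-1/B^\iota$ gives \eqref{in1}, and \eqref{in2} is the integral of \eqref{in1}.
\end{proof}

\section{The Limiting Absorption Principle}\label{sec:lap}

\subsection{Between the critical layers}
The first lemma does not use the jump conditions for $\Phi$. It therefore applies also to the difference of the two branches.

\begin{lemma}\label{gap}
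Let $f,\Phi\in L^2$ and $Q\in H^1$ satisfy $B\Phi'=Q$ and $Q'=k^2B\Phi-f$ away from the layers. Put $q:=\max_{y_c}|Q(y_c)|$, with $q=0$ if there is no layer, and $E:=\|f\|_*+q$. Then
\begin{gather}
\|Q\|_{L^\infty}+k^2\|B\Phi\|_{L^1}\lesssim E,\label{g1}\\
|\Phi|\lesssim E\Big(\frac1{k^2\varrho w}+\frac{\ell\varrho}w\Big)\ \text{ on }\T,\qquad|\Phi|\lesssim E\,\frac{\ell\varrho}w\ \text{ outside the cores}.\label{g2}
\end{gather}
\end{lemma}

\begin{proof}
Let $U=(|\Phi|^2+\epsilon^2)^{1/2}$. Away from the layers $|BU'|\le|Q|$. Since $|U'|\le|\Phi'|$, direct differentiation gives Kato's inequality
\begin{equation}\label{kato}
(|B|U')'\ge k^2|B||\Phi|^2/U-|f| .
\end{equation}
Integrate over each component of $\{B\ne0\}$ and let $\epsilon\to0$. The number of components is bounded, so $k^2\|B\Phi\|_{L^1}\lesssim E$, and then $\|Q'\|_{L^1}\lesssim E$. This proves \eqref{g1} if there is a layer. Otherwise $B$ has one sign and $\int_\T Q/B=0$. Then $\re Q$ and $\im Q$ each have a zero, and \eqref{g1} follows again.

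If $I\ni y$ is an interval without layers, \eqref{g1} gives
\[
|\Phi(y)|\le\inf_I|\Phi|+\int_I\frac{|Q|}{|B|}\lesssim E\Big(\frac1{k^2\int_I|B|}+\int_I\frac1{|B|}\Big).
\]
Let $I$ start at $y$, point away from the nearest layer, and have length a small multiple of $\varrho(y)$. Lemma \ref{geo} then yields the first bound in \eqref{g2}. It implies the second outside the degenerate intervals. For $y\in I_j\setminus J_j$, take instead the interval from $y$ to the nearer of the points $y_j\pm2r_0$. On it $\int_I|B|\gtrsim1$ and $\int_I|B|^{-1}\lesssim\varrho(y)^{1-m_j}$.
\end{proof}

\subsection{The uniform estimate}

\begin{proposition}\label{LAP}
There is $\mu_0>0$ such that for $0<\mu\le\mu_0$ and $k\ge1$, every $\iota$-solution with source $f$ satisfies
\begin{equation}\label{L1}
\|Q\|_{L^\infty}+k^2\|B\Phi\|_{L^1}+\Big\|\frac{w\,\Phi}{\ell\varrho}\Big\|_{L^\infty}\lesssim\|f\|_* .
\end{equation}
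Moreover, for $\theta\in(0,1/4]$,
\begin{equation}\label{L2}
|B\Phi|\lesssim\min(\varrho,k^{\theta-1})\|f\|_*,\qquad\|Q'\|_*\lesssim k^\theta\|f\|_* .
\end{equation}
\end{proposition}

\begin{proof}
Let $N=\|f\|_*$, and let $q$ and $E=N+q$ be as in Lemma \ref{gap}. The implicit constants below do not grow when $\mu_0$ is decreased.

{\bf Step 1.} We show that
\begin{equation}\label{s1}
|\Phi|\lesssim E\ell\varrho/w\quad\text{on }\T .
\end{equation}
By \eqref{g2}, only a core $J_j$ with $k\delta_j\le1$ remains. There the first bound in \eqref{g2} and \eqref{ell} give
\[
\int_{J_j}|Q'|\ell\le N+k^2\int_{J_j}|B\Phi|\ell\lesssim E(1+k^2\delta_j^2)\lesssim E .
\]
Integrate \eqref{in1} from $y$ to the endpoint of $J_j$ on the same side of $y_j$. At that endpoint \eqref{s1} is known, and $|K|\lesssim\ell\delta_j^{1-m_j}$ on $J_j$. This proves \eqref{s1}. By \eqref{ell} it follows that $|B\Phi|\lesssim E\varrho$.

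{\bf Step 2.} For \eqref{L1} it remains to show $q\lesssim N$, and for this it is enough to prove
\begin{equation}\label{goal}
q^2\le\tfrac18E^2+CNE .
\end{equation}
Away from the layers, $\im(Q\bar\Phi)'=-\im(f\bar\Phi)$. By \eqref{plem}, $\im(Q\bar\Phi)$ jumps by $-\pi\varsigma|Q|^2/|B'|$ across each layer. Let $y_c$ be a layer with $|Q(y_c)|=q$. Since the jumps have one sign, every arc $[y_-,y_+]\ni y_c$ whose endpoints are not layers satisfies
\begin{equation}\label{abs}
\frac{\pi q^2}{|B'(y_c)|}\le|Q\Phi|(y_-)+|Q\Phi|(y_+)+\int_{y_-}^{y_+}|f||\Phi|\,dy .
\end{equation}
If there are no degenerate points, we integrate over all of $\T$, with no boundary terms, and get $q^2\lesssim NE$. Otherwise there are three cases.

{\it Case I: $y_c$ lies in a degenerate $I_j$.} Take the arc $I_j$. Since $|B'(y_c)|\approx\delta_j^{m_j-1}$, the bounds \eqref{g1} and \eqref{s1} give $q^2\lesssim\delta_j^{m_j-1}E^2+NE$. This implies \eqref{goal} for small $\mu_0$.

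{\it Case II: $y_c$ lies in a non-degenerate $I_j$ and $k\ge k_0$.} By \eqref{g1} there are points with $r_0/2\le\pm(y_\pm-y_j)\le r_0$ and $|\Phi(y_\pm)|\lesssim E/k^2$. So $q^2\lesssim E^2/k^2+NE$. We fix $k_0$ so large that \eqref{goal} follows.

{\it Case III: $y_c$ lies in a non-degenerate interval and $k<k_0$.} Now $|Q'|\lesssim|f|+\varrho E$. On each degenerate $I_j$, Lemma \ref{ker} gives
\[
|Q(y_j)|\lesssim\delta_j^{m_j-1}\Big(E+\delta_j^{1-m_j}N+E\int_{I_j}\ell\varrho^{2-m_j}\Big)\lesssim N+\delta_jE .
\]
Hence $|Q|\lesssim N+\varrho E$ on $I_j$. Integrating \eqref{kato} from the right endpoint of $J_j$ gives
\[
|B|U'\ge-C(N+\sigma E)\quad\text{on }[y_j+C_0\delta_j,\,y_j+r_0].
\]
Let $C_0\sigma\le r\le r_0$. We divide by $|B|$, integrate over $[y_j+r,y_j+r_0]$ and let $\epsilon\to0$. The left side of $y_j$ is symmetric. We obtain
\[
|\Phi(y_j\pm r)|\lesssim E+(N+\sigma E)r^{1-n},\qquad|Q(y_j\pm r)|\lesssim N+rE .
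\]
Remove from $\T$ the $r$-neighborhoods of the degenerate points, and apply \eqref{abs} to the component containing $y_c$. This yields
\[
q^2\le C(r+\sigma r^{1-n})E^2+C_rNE .
\]
Choosing first $r$ and then $\mu_0$ small proves \eqref{goal}, and with it \eqref{L1}.

{\bf Step 3.} We already know $|B\Phi|\lesssim\varrho N$. By \eqref{L1}, $|(B\Phi)'|=|B'\Phi+Q|\lesssim\ell N$. On an interval $I$ of length $1/k$ this gives
\[
\sup_I|B\Phi|\le k\|B\Phi\|_{L^1}+CN\int_I\ell\lesssim k^{\theta-1}N .
\]
Finally, $k^2B\Phi$ is $O(N)$ in $L^1$ and $O(k^2N)$ in $L^\infty$. Interpolation, H\"older's inequality and \eqref{ell} give $\|k^2B\Phi\|_*\lesssim k^\theta N$.
\end{proof}

\begin{proposition}\label{limit}
For $0<\mu<\mu_0$ and $f\in L^2$ there is a unique $\iota$-solution. It extends the solution for $\iota\im c>0$ continuously to such real $c$, with values in $L^2\times H^1$. Locally uniformly in $c$ we have $|\Phi|\le C_k(1+|\log|B||)\|f\|_{L^2}$, and the convergence of $\Phi$ is pointwise away from the layers.
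\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{L1}. Let $c_l\to c$ with $\iota\im c_l\ge0$, let $f_l\to f$ in $L^2$, and suppose that corresponding solutions $(\Phi_l,Q_l)$ are bounded in $L^2\times H^1$. Along a subsequence $Q_l$ converges in $C^{1/4}$.

Near a layer exactly one factor $Z-c$ of $B$ vanishes, and $Z'\ne0$. Define $y_l$ by $Z(y_l)=\re c_l$. Then
\[
\Phi_l'=\kappa_l\,\p_y\log(Z-c_l)+O(|y-y_l|^{-1/2})
\]
with convergent constants $\kappa_l$. So $\Phi_l-\kappa_l\log(Z-c_l)$ is bounded and equicontinuous. Along a further subsequence $\Phi_l$ converges in $L^2$, and locally uniformly away from the layers. By the equation $Q_l$ converges in $H^1$, and the limit is an $\iota$-solution.

If the solutions were unbounded, we could normalize them and obtain a non-zero $\iota$-solution with source $0$. This is impossible. Taking non-real $c_l$ proves existence, and uniqueness gives the remaining assertions.
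\end{proof}

\section{Bounds on \texorpdfstring{$\Phi^\iota$}{Phi}: removal of the logarithm}\label{sec:deg}

\begin{proposition}\label{base}
Suppose $k^2\|f\|_{L^2}+\|f\|_{W^{1,\infty}}\le1$, and let $(\Phi^\iota,Q^\iota)$ be the $\iota$-solution with source $f$. Then
\begin{gather}
|Q^\iota|+|(Q^\iota)'+f|\lesssim\varrho,\qquad|(Q^\iota)''|\lesssim\ell,\label{b1}\\
|[\Phi]|\lesssim\ell\varrho^2/w.\label{b2}
\end{gather}
If $c_*=0$, we have the stronger bound
\begin{equation}\label{b3}
|[\Phi]|\lesssim\mu\,\ell\varrho/w .
\end{equation}
\end{proposition}

\begin{proof}
We omit $\iota$ from $\Phi$ and $Q$. Since $\|f\|_*\lesssim k^{-2}$, Proposition \ref{LAP} bounds $Q'+f=k^2B\Phi$ and $Q''=k^2(B'\Phi+Q)-f'$ as claimed. It also gives the other bounds in \eqref{b1}--\eqref{b2} outside the degenerate intervals, and $|\Phi(y_j\pm r_0)|\lesssim1$. Let $I_j$ be degenerate.

{\it Case I: $m_j\ge3$.} We have $|Q'|\lesssim1$ and $\int_{I_j}|K|\lesssim\delta_j^{2-m_j}$. So \eqref{in2} gives $|Q(y_j)|\lesssim\delta_j$, and hence $|Q|\lesssim\varrho$. Integrating \eqref{in1} from $y$ to the nearer endpoint of $I_j$ gives $|\Phi|\lesssim\ell\varrho^{2-m_j}$ for each branch.

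{\it Case II: $m_j=2$.} Here $\int|K|$ diverges logarithmically as $\mu\to0$, so we first remove the inner solution. Let $\beta_j:=f(y_j)/B''(y_j)$. This number is bounded and \emph{does not depend on $\iota$}. Put
\[
\Phi_{\rm r}:=\Phi+\beta_j\log B^\iota,\qquad Q_{\rm r}:=Q+\beta_jB' .
\]
Then $\Phi_{\rm r}'=Q_{\rm r}/B^\iota$, $|\Phi_{\rm r}(y_j\pm r_0)|\lesssim1$, and
\[
|Q_{\rm r}'|\le k^2|B\Phi|+|\beta_jB''-f|\lesssim\varrho .
\]
Thus $\int_{I_j}|KQ_{\rm r}'|\lesssim1$, and \eqref{in2} gives $|Q_{\rm r}(y_j)|\lesssim\delta_j$. Consequently $|Q_{\rm r}|\lesssim\varrho$, and so $|Q|\lesssim\varrho$. By \eqref{in1}, $|\Phi_{\rm r}|\lesssim\ell$. Since $|[\log B]|\le2\pi$, we obtain \eqref{b2}.

Finally let $c_*=0$. Then $\varrho\approx\mu$ at every layer, so $|[Q]|\lesssim\mu$ there. Lemma \ref{gap}, applied to $([\Phi],[Q])$ with source $0$, gives \eqref{b3} outside the cores. In the cores $\varrho\approx\mu$, and \eqref{b3} is the same as \eqref{b2}.
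\end{proof}

\section{Higher order spectral regularity}\label{sec:reg}
Put $\nu:=\mu+(\delta_j/\varrho)^{m_j}$ on each degenerate $I_j$, and $\nu:=\mu$ elsewhere. By \eqref{ell},
\begin{equation}\label{nu}
\nu\lesssim1,\qquad\nu\varrho\lesssim\sigma,\qquad\|\nu\|_*\lesssim\sigma,\qquad\|\nu/\varrho\|_*\lesssim1 .
\end{equation}

\begin{lemma}\label{vf}
There is a real vector field $X=\mu\p_c+V\p_y$, smooth for $\mu>0$, such that $XB=aB$ with
\[
V=\cO(\min(\sigma,\varrho)),\qquad V'=\cO(\nu),\qquad a=\cO(\nu).
\]
\end{lemma}

\begin{proof}
Let $T=\mu(\p_c+\gamma(y)\p_y)$. If $c_*\ne0$ take $\gamma=0$, so that $TB=\cO(\mu)$. If $c_*=0$ take a smooth $\gamma$ equal to $-u'/((b')^2-(u')^2)$ on $\cN$. Then
\[
\p_cB+\gamma B'=\big(2u+\gamma(b^2-u^2)'\big)+2c(\gamma u'-1),
\]
and the first term vanishes to second order on $\cN$. So $TB=\cO(\mu\varrho^2+\mu^2)$. In both cases $TB=\cO(\nu w)$. Define
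\[
X:=T-\frac{\varrho^2B'\,TB}{w^2}\,\p_y,\qquad a:=\frac{B\,TB}{w^2}.
\]
The definition of $w$ gives $XB=aB$. By Lemma \ref{geo}, $a=\cO(\nu)$ and $V-\mu\gamma=\cO(\nu\varrho)$. The bounds on $V$ follow from \eqref{nu} and $\mu\lesssim\min(\sigma,\varrho,\nu)$.
\end{proof}

Since $V=\cO(\varrho)$, the field $X$ preserves these symbol bounds. For any $g$,
\begin{equation}\label{conv}
\begin{split}
\mu\p_cg&=Xg-Vg',\\
(\mu\p_c)^2g&=X^2g-2V(Xg)'+(2VV'-XV)g'+V^2g''.
\end{split}
\end{equation}

\begin{proposition}\label{der}
Let $M_k\le1$, and let $(\Phi,Q)$ be the $\iota$-solution with source \eqref{f}. Then, almost everywhere,
\begin{gather}
|X\Phi|+k^{-\theta}|X^2\Phi|\lesssim\sigma\ell\varrho/w,\label{d1}\\
|\mu\p_cQ|\lesssim\sigma,\qquad|(\mu\p_c)^2Q|\lesssim k^{1+\theta}\sigma+\sigma^2\ell .\label{d2}
\end{gather}
Where $|B|\approx w$ we also have
\begin{equation}\label{d3}
|\mu\p_c\Phi|+|(\mu\p_c)^2\Phi|\lesssim k^\theta\sigma\varrho/w .
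\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1.} We first justify the differentiation. Let $(Y_\xi(y),c_\xi)$ be the flow of $X$ starting at $(y,c)$. Then $B(Y_\xi,c_\xi)=e^{A_\xi}B(y,c)$, where the smooth real function $A_\xi$ is the integral of $a$ along the flow. The pair
\[
\Phi_\xi:=\Phi(Y_\xi,c_\xi),\qquad Q_\xi:=Y_\xi'e^{-A_\xi}Q(Y_\xi,c_\xi)
\]
is an $\iota$-solution at the \emph{fixed} value $c$, with source
\[
(Y_\xi')^2e^{-A_\xi}f(Y_\xi,c_\xi)+\big(1-(Y_\xi')^2\big)k^2B\Phi_\xi-\big(Y_\xi''/Y_\xi'-A_\xi'\big)Q_\xi .
\]
The first term is $C^2$ in $\xi$ with values in $L^2$, by \eqref{fbd}. The other two define a bounded operator $L^2\times H^1\to L^2$ which is smooth in $\xi$ and zero at $\xi=0$. By Proposition \ref{LAP} and a Neumann series, $(\Phi_\xi,Q_\xi)$ is $C^2$ near $\xi=0$.

Write $a_1:=V'-a$, $Q_{(0)}:=Q$ and $f_{(0)}:=f$. Differentiating in $\xi$, we find that $(X^\alpha\Phi,Q_{(\alpha)})$ is an $\iota$-solution with source $f_{(\alpha)}$ for $\alpha=1,2$, where
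\begin{equation}\label{rec}
Q_{(\alpha+1)}=(X+a_1)Q_{(\alpha)},\qquad f_{(\alpha+1)}=(X-a)f_{(\alpha)}-2V'Q_{(\alpha)}'-a_1'Q_{(\alpha)} .
\end{equation}

{\bf Step 2.} We have $a_1=\cO(\nu)$ and $a_1'=\cO(\nu/\varrho)$. By \eqref{fbd}, $\|Xf\|_{L^\infty}+\|X^2f\|_{L^2}\lesssim\sigma$. By Proposition \ref{base}, $|Q|\lesssim\varrho$ and $|Q'|\lesssim1$. Therefore $|f_{(1)}|\lesssim\sigma+\nu$, and $\|f_{(1)}\|_*\lesssim\sigma$ by \eqref{nu}. Proposition \ref{LAP} gives the bound on $X\Phi$, together with
\begin{equation}\label{Q1}
|Q_{(1)}|\lesssim\sigma,\qquad\|Q_{(1)}'\|_*\lesssim k^\theta\sigma,\qquad|Q_{(1)}'|\lesssim k^{1+\theta}.
\end{equation}
In $Xf_{(1)}$ we substitute $XQ=Q_{(1)}-a_1Q$ and $X(Q')=(XQ)'-V'Q'$. This gives
\[
|f_{(2)}|\lesssim|X^2f|+\sigma+\nu+\nu|Q_{(1)}'|+\frac\nu\varrho|Q_{(1)}| .
\]
So $\|f_{(2)}\|_*\lesssim k^\theta\sigma$, by \eqref{nu} and \eqref{Q1}. Proposition \ref{LAP} completes \eqref{d1} and gives $|Q_{(2)}|\lesssim k^\theta\sigma$.

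{\bf Step 3.} From \eqref{rec} and Step 2,
\[
|XQ|\lesssim\sigma,\qquad|X^2Q|\lesssim k^\theta\sigma,\qquad|(XQ)'|\lesssim k^{1+\theta}.
\]
With \eqref{b1} and \eqref{conv} this proves \eqref{d2}. Where $|B|\approx w$, the identities $\Phi'=Q/B$ and $(X\Phi)'=Q_{(1)}/B$ give
\[
|\Phi'|\lesssim\varrho/w,\qquad|\Phi''|\lesssim1/w,\qquad|(X\Phi)'|\lesssim\sigma/w .
\]
Since $|V|+|XV|\lesssim\min(\sigma,\varrho)$, \eqref{conv} proves \eqref{d3}.
\end{proof}

Across a critical layer we shall use the formula
\begin{equation}\label{pole}
\p_c\Phi=\frac{X\Phi}\mu-\frac V\mu\,\frac Q{B^\iota}.
\end{equation}
For almost every fixed $y$ it holds in the sense of distributions in $c\ne c_*$, with $1/B^\iota$ read as the boundary value in $c$. Indeed, near a layer $\Phi-(Q/B')\log B^\iota$ has locally integrable derivatives along both $\p_y$ and $X$, and the logarithmic term can be differentiated explicitly.

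\section{Proof of Main Results}\label{sec:main}
We normalize $M_k=1$. By a finite partition of unity in \eqref{repf}, we may insert a smooth cutoff $\chi(c)$ supported in $|c-c_*|<\mu_0/2$. It is enough to prove \eqref{damp} and \eqref{pres} for almost every $y$, since $\psi_\pm$ and $\p_\tau p$ are continuous.

We write $\chi=\sum_\lambda\chi_\lambda$ for $c\neq c_*$, where $\lambda$ is dyadic, $\mu\approx\lambda$ on the support of $\chi_\lambda$, and $|\p_c^\alpha\chi_\lambda|\lesssim\lambda^{-\alpha}$. For $1<q\le2$ we shall use the bound
\begin{equation}\label{cauchy}
\Big|\int_\R\frac{e^{-ic\tau}g(c)}{c-c_0\pm i0}\,dc\Big|\lesssim\|\hat g\|_{L^1}\lesssim_q\|g\|_{L^q}^{1-1/q}\|\p_cg\|_{L^q}^{1/q},
\end{equation}
which is uniform in $c_0$ and $\tau$. The first inequality holds because the kernel has a bounded Fourier transform. The second follows from the H\"older and Hausdorff--Young inequalities.

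\subsection{Proof of \eqref{damp}}
Let $\fm:=(Z_\mp(y)-c)/c$. We claim that $\chi\fm[\Phi]$ is $O(1)$ in $L^1(dc)$, and that
\begin{equation}\label{osc}
\cI:=\int_\R e^{-ic\tau}\chi\,\fm\,[\Phi]\,dc\quad\text{satisfies}\quad|\cI|\lesssim k^\theta\tau^{-2/n}\quad\text{for }\tau\ge1 .
\end{equation}

{\it Case I: $y$ lies in a non-degenerate $I_j$.} Then $c_*\ne0$, $\fm$ is smooth, and the $L^1$ bound follows from \eqref{b2}. Since $VB'=aB-\mu\p_cB$ and $|a|\lesssim\mu$, \eqref{pole} and \eqref{d1} give
\[
\p_c\Phi^\iota=\frac{\p_cB}{B'}\,\frac{Q^\iota}{B^\iota}+O(\mu^{1/n-1}\ell).
\]
The error is bounded in $L^1(dc)$. By \eqref{d2} and Lemma \ref{caus}, neither $\Phi^\iota$ nor $Q^\iota$ jumps at $c_*$ when $y\neq y_j$. In particular $Q^\iota(y,\cdot)$ is bounded in $W^{1,q}$ for some $q>1$. One integration by parts and \eqref{cauchy} give $|\cI|\lesssim\tau^{-1}$, which suffices.

{\it Case II: all other $y$.} We have $|(\mu\p_c)^\alpha\fm|\lesssim\bar\fm$, where $\bar\fm=1$ if $c_*\ne0$ and $\bar\fm=\varrho/\mu$ if $c_*=0$. We first check that
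\begin{equation}\label{amp}
\bar\fm\,|[\Phi]|\lesssim\mu^{2/n-1}\ell,\qquad\bar\fm\,\sigma\varrho/w\lesssim\mu^{2/n-1}.
\end{equation}
For $c_*\ne0$ this follows from \eqref{b2}, since on a degenerate $I_j$ both $\varrho^{2-m_j}$ and $\sigma\varrho^{1-m_j}$ are $O(\mu^{2/n-1})$. For $c_*=0$ it follows from \eqref{b3}, since $w\approx\varrho^2$ and $n\geq 2$.

Let $\cI_\lambda$ be the integral with $\chi_\lambda$ in place of $\chi$. Call $\lambda$ \emph{resonant} if $y$ lies in a degenerate $I_j$ and $\delta_j/C_0\le|y-y_j|\le C_0\delta_j$ somewhere on the support of $\chi_\lambda$. For each $y$ the number of resonant $\lambda$ is bounded. For all other $\lambda$ we have $|B|\approx w$ on the support.

For resonant $\lambda$, on each side of $c_*$ we can write $B=(c-c_0)B_1$, where $c_0$ is one of $Z_\pm(y)$ and $\lambda|\p_cB_1|\lesssim|B_1|\approx w/\lambda$. When $c_*=0$, this uses that $Z_\pm(y)$ have opposite signs. In either situation $\int_{\mu\approx\lambda}\ell\,dc\lesssim\lambda$. So \eqref{amp} gives
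\[
|\cI_\lambda|\le\|\chi_\lambda\fm[\Phi]\|_{L^1}\lesssim\lambda^{2/n}.
\]
This is the step which needs the removal of the logarithm. It also proves the $L^1$ bound.

If $\lambda$ is not resonant, two integrations by parts, \eqref{d3} and \eqref{amp} give
\[
|\cI_\lambda|\lesssim k^\theta\lambda^{2/n}(\lambda\tau)^{-2}.
\]
If $\lambda$ is resonant, we integrate by parts once and use \eqref{pole}. The terms without a pole contribute $O(\tau^{-1}\lambda^{2/n-1})$, by \eqref{d1} and \eqref{amp}. The pole has numerator $g=\chi_\lambda\fm VQ^\iota/(\mu B_1)$. By Lemma \ref{vf}, \eqref{b1} and \eqref{d2},
\[
|g|+\lambda|\p_cg|\lesssim\bar\fm\,\sigma\varrho/w\lesssim\lambda^{2/n-1}.
\]
So \eqref{cauchy} gives $|\cI_\lambda|\lesssim\tau^{-1}\lambda^{2/n-1}$. Since $2/n\le1$,
\[
|\cI|\lesssim\sum_{\lambda\le1/\tau}\lambda^{2/n}+k^\theta\sum_{\lambda>1/\tau}\frac{\lambda^{2/n}}{(\lambda\tau)^2}+\sup_{\lambda>1/\tau}\frac{\lambda^{2/n-1}}\tau\lesssim k^\theta\tau^{-2/n}.
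\]
This proves \eqref{osc}.

Integrating \eqref{repf} in time, we see that $\psi_\pm-\frac i{2\pi}\int e^{-ic\tau}\fm[\Phi]\,dc$ does not depend on $\tau$. Call it $\psi_{\pm,\infty}$. Then \eqref{damp} holds, and $\psi_{\pm,\infty}$ is continuous as a uniform limit.

It remains to identify this limit. Denote the limits of $\phi,\eta,p$ by $\phi_\infty,\eta_\infty,p_\infty$. The generator is bounded on $C(\T)^2$, so $\p_\tau\psi_\pm$ converges uniformly, necessarily to $0$. Since $b\zeta=\p_\tau\phi$, also $\zeta$ and $\p_\tau\zeta$ tend to $0$ uniformly, and $\phi$ is constant in time on $\cN$. Passing to the limit in \eqref{eta}, in the sense of distributions, we obtain $\psi_{\pm,\infty}=Z_\mp\eta_\infty$ and \eqref{island}.

For uniqueness, let $\phi_\infty$ solve \eqref{island} with zero values on $\cN$. At distance $s$ from a point of $\cN$ we have $\eta_\infty=o(1/s)$. The equation then gives $(b^2-u^2)\eta_\infty'=q_0+o(s^2)$ on each side, for some constant $q_0$. If $q_0\ne0$ then $|\eta_\infty|\approx1/s$, which is excluded. So $\eta_\infty'$ is bounded. Multiplying the equation by $\bar\eta_\infty$ and integrating by parts gives $\eta_\infty=0$. In particular $\phi_\infty=0$ when $\cN=\emptyset$.

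\subsection{Proof of \eqref{pres}}
For $\tau\le1$ we use $|Q^\iota|\lesssim1$. Let $\tau\ge1$. By \eqref{d2} and Lemma \ref{caus}, $Q^\iota(y,\cdot)\in W^{1,1}$ across $c_*$. Thus
\[
\int_\R e^{-ic\tau}\chi Q^\iota\,dc=\frac1{i\tau}\int_\R e^{-ic\tau}\p_c(\chi Q^\iota)\,dc .
\]
Decompose the last integral smoothly into pieces with $\mu\approx\lambda$. As $B$ is a product of two factors linear in $c$, we have $\int_{\mu\approx\lambda}\ell\,dc\lesssim\lambda\log(2+1/\lambda)$ for every $y$. So \eqref{d2} bounds each piece by $\lambda^{1/n}$, and after one more integration by parts by $k^{1+\theta}\lambda^{1/n}(\lambda\tau)^{-1}$. Summing in $\lambda$ we obtain
\begin{equation}\label{ptau}
|\p_\tau p|\lesssim k^{1+\theta}\langle\tau\rangle^{-1-1/n}.
\end{equation}
This is \eqref{pres}, since $\p_t=k\p_\tau$.

\subsection{Proof of \eqref{scat}}
Let $W_\pm:=D_\mp\zeta'$. By \eqref{zeta}, $D_\pm W_\pm=-\p_\tau p$. Writing $\p_\tau=D_\pm-iZ_\pm$ in $W_\pm=\p_\tau D_\mp\eta'$ and using \eqref{eta}, we get
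\begin{equation}\label{W0}
W_\pm=Z_\pm(\psi_\pm'-Z_\mp'\eta)-p\quad\text{on }\T\setminus\cN .
\end{equation}
Since $\zeta$ and $\p_\tau\zeta$ tend to $0$, $W_\pm\to0$ in the sense of distributions. Subtracting the limit of \eqref{W0},
\begin{equation}\label{W1}
W_\pm=Z_\pm(\psi_\pm-\psi_{\pm,\infty})'-\frac{Z_\pm Z_\mp'}b(\phi-\phi_\infty)-(p-p_\infty).
\end{equation}
The last two terms are $O(k^\theta\langle\tau\rangle^{-2/n})$, by \eqref{damp} and \eqref{pinf}. On the other hand, \eqref{ptau} gives
\begin{equation}\label{W2}
|W_\pm-e^{-iZ_\pm\tau}G_\pm|\lesssim k^{1+\theta}\langle\tau\rangle^{-1/n},\qquad G_\pm:=W_\pm(0)-\int_0^\infty e^{iZ_\pm\tau}\p_\tau p\,d\tau .
\end{equation}
The functions $G_\pm$ are continuous. Since $|Z_\pm|\approx|b|$, \eqref{scat} holds with $F_\pm:=G_\pm/Z_\pm$.

\subsection{Proof of \eqref{depl} and of Theorem \ref{thm1}}
By \eqref{ptau}, the identity \eqref{Qp} extends continuously to $\im c\ge0$. At $c=Z_\pm(y)$ we have $2u-c=Z_\mp$, so
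\begin{equation}\label{trace}
G_\pm(y)=Q^+(y,Z_\pm(y)).
\end{equation}
Hence $|G_\pm|\lesssim1$, by \eqref{b1} and continuity. Let $y$ be close to a point $y_j\in S_\pm\cup\cN$, and take $c_*=Z_\pm(y_j)$. For $c=Z_\pm(y)$ the point $y$ is a layer in a degenerate interval, so $\varrho\approx|y-y_j|$ there. Then \eqref{b1} gives $|G_\pm(y)|\lesssim|y-y_j|$. Dividing by $Z_\pm$, whose zeros are the points of $\cN$ and are simple, we obtain \eqref{depl}. Theorem \ref{thm2} is proved.

For Theorem \ref{thm1}, take $\theta=1/4$ and sum over the modes. The function $\mathcal F_\pm$ has Fourier coefficients $-F_\pm$. All the sums are controlled by
\[
\sum_{k\ge1}k^{5/4}M_k\lesssim\Big(\sum_{k\ge1}k^4M_k^2\Big)^{1/2}\lesssim M .
\]

\subsection{Proof of Theorem \ref{thm3}}
Constants may now depend on $k$ and on the data. Let $c_*=Z_+(y_*)\ne0$, so that $y_*=y_j$ is degenerate with $m_j=n$. Put $W=W_+$ and $\Omega:=W'-k^2D_-\zeta$. By \eqref{zeta},
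\begin{equation}\label{Om}
D_+\Omega=-iZ_+'W .
\end{equation}
From \eqref{f}, \eqref{modes} and \eqref{W0} we compute
\[
\Gamma:=\Omega(0,y_*)=-f(y_*,c_*)=c_*\big(\psi_+''-k^2\psi_+-(Z_-'\eta)'\big)(0,y_*).
\]
In part (i) we therefore have $\Gamma\ne0$.

{\bf Step 1: proof of \eqref{low1} and \eqref{low2}.} Let $r=\epsilon\tau^{-1/n}$ and $|y-y_*|\le r$. By \eqref{W2} and \eqref{depl}, $|W(\tau',y)|\lesssim r+\langle\tau'\rangle^{-1/n}$ for $\tau'\geq0$. So \eqref{Om} gives
\[
|e^{iZ_+(y)\tau}\Omega(\tau,y)-\Omega(0,y)|\lesssim r^{n-1}(r\tau+\tau^{1-1/n})\lesssim\epsilon .
\]
Also $|Z_+(y)-c_*|\tau\lesssim\epsilon$, and $D_-\zeta\to0$ uniformly. Fix $\epsilon$ small. Then for all large $\tau$,
\[
|e^{ic_*\tau}W'(\tau,y)-\Gamma|\le|\Gamma|/2\quad\text{for }|y-y_*|\le r .
\]
Consequently
\[
|W(y_*+r)-W(y_*-r)|\ge|\Gamma|r,\qquad\Big|\int_0^r\big(W(y_*+s)-W(y_*-s)\big)\,ds\Big|\ge\frac{|\Gamma|r^2}2 .
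\]
The first inequality and \eqref{W1} give \eqref{low2}. By \eqref{W1} and \eqref{damp}, we have $W=(Z_+(\psi_+-\psi_{+,\infty}))'+O(\tau^{-2/n})$. So the integral is at most $C\|\psi_+-\psi_{+,\infty}\|_{L^\infty}+Cr\tau^{-2/n}$ in absolute value. This gives \eqref{low1}.

{\bf Step 2: proof of \eqref{low3}.} Write $Q=Q^+$. By \eqref{b1}, $Q'=\Gamma+O(\varrho)$ on $I_j$. By \eqref{trace}, it suffices to find layers $y_c\in I_j$ with $|Q(y_c)|\gtrsim\delta_j$ for arbitrarily small $\mu$.

If $n$ is even, take $c$ on the side of $c_*$ where $I_j$ contains two layers. The values of $Q$ at these layers differ by $\gtrsim\delta_j$.

If $n$ is odd, there is one layer $y_c$. The function $(y-y_c)/B$ has one sign and size $\varrho^{1-n}$ on $I_j$. Hence
\[
O(1)=\int_{I_j}\frac Q{B^+}\,dy=A_jQ(y_c)+\Gamma\int_{I_j}\frac{y-y_c}B\,dy+O\Big(\int_{I_j}\varrho^{2-n}\,dy\Big).
\]
Since $n\ge3$, the middle term has size $\delta_j^{2-n}$, and both error terms are $o(\delta_j^{2-n})$. Lemma \ref{ker} gives $|Q(y_c)|\gtrsim\delta_j$.

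{\bf Step 3: proof of (ii).} Let $\chi_0(y)$ be smooth, supported in the interior of $I_j$, and equal to $1$ near $y_*$. Put $g:=\mathbf 1_{y>y_*}L_{c_*}\chi_0$. Near $y_*$ this equals $k^2B(y,c_*)\mathbf 1_{y>y_*}$, so $g\in H^2$. Since $\cN=\emptyset$, the equation $L_0\eta_0=-g$ has a solution $\eta_0\in H^4$. Take the data $\psi_\pm(0)=Z_\mp\eta_0$. Then $\zeta_0=0$, and \eqref{eta} shows that the source \eqref{f} is $f=-L_0\eta_0=g$.

Let $c\to c_*$ from the side on which $I_j$ contains no layer, and set
\[
\vartheta(y):=A_j^{-1}\int_{y_*-r_0}^y\frac{dz}B .
\]
Then $0\le\vartheta\le1$, and $\vartheta\to\mathbf 1_{y>y_*}$ in $C^1$ away from $y_*$. The function $\chi_0\vartheta$ has flux $1/A_j$ at $y_*$, and
\[
L_c(\chi_0\vartheta)=\vartheta L_c\chi_0-2\chi_0'/A_j\longrightarrow g\quad\text{in }W^{1,\infty}.
\]
For the convergence near $y_*$ we used $(\vartheta B)'=\vartheta B'+1/A_j$ and $B'(y_*,c_*)=0$. Proposition \ref{base}, applied to $\Phi^+-\chi_0\vartheta$, gives $Q^+(y_*,c)=1/A_j+o(\delta_j)$. Thus
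\begin{equation}\label{Qlow}
|Q^+(y_*,c)|\gtrsim\mu^{1/2}.
\end{equation}

Let $R(\tau):=e^{ic_*\tau}W(\tau,y_*)$. By \eqref{ptau}, $|\p_\tau R|\lesssim\langle\tau\rangle^{-3/2}$, and $|R|\lesssim\langle\tau\rangle^{-1/2}$ because $G_+(y_*)=0$. By \eqref{Qp},
\[
Q^+(y_*,c)=R(0)+\int_0^\infty e^{i(c-c_*)\tau}\p_\tau R\,d\tau .
\]
Integrating by parts on $[0,\Lambda/\mu]$, for any $\Lambda\ge1$, gives
\[
|Q^+(y_*,c)|\lesssim\mu\int_0^{\Lambda/\mu}|R|\,d\tau+(\mu/\Lambda)^{1/2}.
\]
If $R=o(\tau^{-1/2})$, then $\limsup_{\mu\to0}\mu^{-1/2}|Q^+(y_*,c)|\lesssim\Lambda^{-1/2}$ for every $\Lambda$, contrary to \eqref{Qlow}. Finally, \eqref{W1} gives $|R|=|c_*||\psi_+'(\tau,y_*)|+O(\tau^{-1})$. This proves (ii). \qed

\end{document}
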